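\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}
\begin{document}
\title[Criteria for the homotopy equivalence of rational points]{Cohomological and descent criteria for the \'etale homotopy equivalence of rational points}
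\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} P\'al proved that two rational points of a smooth quasi-projective variety over a $p$-adic field are \'etale homotopy equivalent exactly when they are \'etale--Brauer equivalent. We determine all fields of characteristic zero over which this is true, and extend the result to all normal varieties. We also determine all fields of characteristic zero over which homotopy equivalence is detected by the cohomology of finite \'etale covers; number fields are among them. Over number fields and their completions we prove that two points of a connected normal quasi-projective variety are homotopy equivalent exactly when no torsor under a linear algebraic group separates them.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, with algebraic closure $\overline K$ and absolute Galois group $\Gamma_K$. By a variety we mean a separated scheme of finite type over a field. Let $X$ be a connected variety over $K$ and put $\overline X=X_{\overline K}$. Harpaz and Schlank \cite{HS} attach to $X$ a relative \'etale homotopy type, its set $X(hK)$ of homotopy fixed points, and a map
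$$\iota_{X/K}:X(K)\longrightarrow X(hK).$$
Following P\'al \cite{Pa}, two rational points are called $H$-equivalent if they have the same image under this map.

We will compare this relation with more elementary ones. Let $\Br(X)$ be the torsion subgroup of $H^2(X,\mathbb G_m)$; it is the whole group when $X$ is smooth. Two points $x,y\in X(K)$ are Brauer equivalent if $x^*b=y^*b$ for all $b\in\Br(X)$. We call them cohomologically equivalent if $x^*c=y^*c$ for all $c\in H^i(X,M)$, all $i$, and all finite $\Gamma_K$-modules $M$. The prefix `\'etale' refines a relation as follows: for each finite \'etale $Y\to X$, each $\widetilde x\in Y(K)$ above $x$ has to be equivalent on $Y$ to some $\widetilde y\in Y(K)$ above $y$.

The main theorem of \cite{Pa}, Theorem 1.1, identifies $H$-equivalence with \'etale--Brauer equivalence when $K$ is a finite extension of $\mathbb Q_p$ and $X$ is smooth and quasi-projective. P\'al also showed, using Ch\^atelet surfaces, that this can fail over number fields. Our first result gives the exact range of his theorem.
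\begin{thm}\label{A} For a field $K$ of characteristic zero the following are equivalent:
\begin{enumerate}
\item[$(i)$] $H$-equivalence is the same as \'etale--Brauer equivalence on every connected geometrically unibranch variety over $K$,
\item[$(ii)$] this holds on every connected smooth affine variety over $K$,
\item[$(iii)$] $K$ is not formally real, and the corestriction $\Br(L)\to\Br(K)$ is injective for every finite extension $L|K$.
\end{enumerate}
\end{thm}
Condition $(iii)$ holds for $p$-adic fields and for $\mathbb C((s))((t))$, by local class field theory. Normal varieties are geometrically unibranch, so neither smoothness nor quasi-projectivity is needed. The remaining hypothesis on $X$ cannot be dropped, even over $\mathbb Q_p$ (Example \ref{thompson}). It does become unnecessary, in all our results, if the homotopy type is profinitely completed (Definition \ref{hat}).

Over other fields one may hope to replace the Brauer group by more general cohomology classes. We can say exactly when this works. Recall that a field $L$ has the strong approximation property (SAP) if every open and closed set of orderings of $L$ is the set where some element of $L^*$ is positive. The condition is empty when $L$ is not formally real.
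\begin{thm}\label{B} For a field $K$ of characteristic zero the following are equivalent:
\begin{enumerate}
\item[$(i)$] $H$-equivalence is the same as \'etale--cohomological equivalence on every connected geometrically unibranch variety over $K$,
\item[$(ii)$] this holds on every connected smooth affine variety over $K$,
\item[$(iii)$] $\cd K(\sqrt{-1})\leq2$, and every finite extension of $K$ has SAP.
\end{enumerate}
\end{thm}
We call $K$ \emph{admissible} if it satisfies this last condition. Number fields, their completions, and all fields of cohomological dimension at most two are admissible, while $\mathbb Q(t)$ and $\mathbb R((s))((t))$ are not. Over an admissible field it is enough to test, on each finite \'etale cover, the classes of degree two and the real connected components (Theorem \ref{criterion}).

There is also a description which involves no covers. We call $x,y\in X(K)$ descent equivalent if for every linear algebraic $K$-group $G$, not necessarily connected, every $G$-torsor over $X$ has isomorphic fibres at $x$ and $y$.
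\begin{thm}\label{C} Let $K$ be a number field or a local field of characteristic zero, and let $X$ be a connected, geometrically unibranch, quasi-projective variety over $K$. Then two points of $X(K)$ are $H$-equivalent if and only if they are descent equivalent.
\end{thm}
More generally we show that over an admissible field this statement is equivalent to the Hasse principle for simply connected groups. In particular, when $\cd K\leq2$ it is equivalent to Serre's Conjecture II for $K$ (Theorem \ref{descent}). It fails when $\cd K=3$ (Remark \ref{three}); we do not settle it for the other inadmissible fields.

Over number fields $H$-equivalence was described in \cite{Pa} for special classes of varieties. The closest general results we know concern adelic points: the homotopy obstruction equals the \'etale--Brauer obstruction by \cite{HS}, and the latter equals the descent obstruction by Demarche \cite{De} and Skorobogatov \cite{Sk}. For pairs of rational points, P\'al's examples and Theorem \ref{C} show that homotopy still agrees with descent, but can be strictly finer than the \'etale--Brauer relation. We claim nothing new over $\mathbb R$, which is the subject of Theorem 1.2 of \cite{Pa}.

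As in \cite{Pa}, the positive results rest on obstruction theory, and Theorem \ref{C} uses the theorems of Gabber on Azumaya algebras and of Mah\'e on signatures. We apply obstruction theory to one finite Postnikov tower at a time, so that nothing has to be known about $\pi_2(\overline X)$. For the necessity in Theorem \ref{B} we construct Galois actions on finite complexes with two fixed points which are separated by a secondary invariant, but by no cohomology class. We then transfer them to smooth varieties using the affine analogue of proper base change.
\begin{cont} In the second section we restate $H$-equivalence in terms of sheaves of spaces. The third section collects what we need about real closures, and the fourth contains the obstruction theory. Theorem \ref{A} is proved in the fifth section and Theorem \ref{C} in the sixth. In the seventh we construct varieties from finite complexes, and in the last one we use them to finish the proof of Theorem \ref{B}.
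\end{cont}

\section{Basic definitions}

\begin{notn}\label{facts} Unless stated otherwise, a sheaf is a sheaf of spaces on a small \'etale site, in the sense of \cite{Lu}. We write $\tau_{\leq n}$ for the $n$-th Postnikov truncation. For a sheaf $F$ on $\Spec K$ and a $K$-scheme (or $K$-algebra) $T$, let $F(T)$ be the space of sections of the pull-back of $F$ to $T$. A simplicial discrete $\Gamma_K$-set defines a sheaf $F$ on $\Spec K$, and when it is truncated, $F(K)$ is its homotopy fixed point space in the sense of \cite{Go}. We say that $F$ is $\pi$-finite if its stalk is truncated and has finitely many components and finite homotopy groups. For a finite $\Gamma_K$-module $M$ the Eilenberg--MacLane sheaf $K(M,i)$ is $\pi$-finite, and $\pi_0K(M,i)(T)=H^i(T,M)$. We will use the following known facts about a $\pi$-finite sheaf $F$ on $\Spec K$.
\begin{enumerate}
\item[$(a)$] The functor $A\mapsto F(A)$ commutes with filtered colimits of $K$-algebras, and $F(L)\simeq F(\mathbb A^n_L)$ for every field extension $L|K$.
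\item[$(b)$] For every henselian pair $(A,I)$ over $K$ we have $F(A)\simeq F(A/I)$. This is the theorem of Gabber \cite{Ga} and Huber, in the non-abelian form of \cite{HHW}.
\item[$(c)$] Suppose that the stalk of $F$ is connected and has homotopy only in degree $n\geq2$. Then $F$ is banded by a finite module $M$ and has a class in $H^{n+1}(K,M)$, compatible with base change. This class vanishes if and only if $F$ has a section, and then $F\simeq K(M,n)$ (see \S7.2.2 of \cite{Lu}).
\end{enumerate}
\end{notn}
\begin{lemma}\label{restate} Two points $x,y\in X(K)$ are $H$-equivalent if and only if $x^*a=y^*a$ in $\pi_0F(K)$ for every truncated sheaf $F$ on $\Spec K$ and every $a\in\pi_0F(X)$. If $X$ is geometrically unibranch it is enough to consider $\pi$-finite $F$.
\end{lemma}
\begin{proof} For an \'etale hypercovering $U_*$ of $X$, levelwise of finite type, let $S_U$ be the simplicial $\Gamma_K$-set $\pi_0(\overline U_*)$. Then $X(hK)$ is the limit of the sets $\pi_0(\tau_{\leq n}S_U)(K)$ over $U_*$ and $n$ (see \cite{HS} and \S2 of \cite{Pa}). For a simplicial $\Gamma_K$-set $F$, maps from $U_*$ to the pull-back of $F$ to $X$ are the same as equivariant maps $S_U\to F$. As $U_*$ is locally contractible, we get a tautological class $a_{U,n}\in\pi_0(\tau_{\leq n}S_U)(X)$, and by construction the components of $\iota_{X/K}(x)$ are the $x^*a_{U,n}$. By Verdier's hypercovering theorem (\cite{Br}, \S8 of \cite{DHI}) every $a\in\pi_0F(X)$, with $F$ a Kan complex, is represented by a map $S_U\to F$. If $F$ is $n$-truncated then $a$ is therefore an image of $a_{U,n}$. This proves the first claim. When $X$ is geometrically unibranch the $S_U$ have finite homotopy groups, by the proof of Theorem 11.1 of \cite{AM}, and the second claim follows.
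\end{proof}
\begin{defn}\label{hat} On an arbitrary variety we say that $x,y$ are $\widehat H$-equivalent if the condition of Lemma \ref{restate} holds for all $\pi$-finite $F$.
\end{defn}
\begin{rem}\label{formal} All the relations defined so far are preserved by morphisms of varieties; for the \'etale refinements one pulls back the cover. If $\overline X$ is connected and simply connected, then the prefix `\'etale' changes nothing on $X(K)$. Indeed the component of $\widetilde x$ in a finite \'etale cover is geometrically connected, so it maps isomorphically onto $X$.
\end{rem}
The wreath product argument in the next lemma is modelled on \cite{Sk}.
\begin{lemma}\label{lift} Let $Y\to X$ be a finite \'etale map of connected varieties and let $\widetilde x\in Y(K)$ lie above $x$. If $y\in X(K)$ is $\widehat H$-equivalent (respectively descent equivalent) to $x$, then some $\widetilde y\in Y(K)$ above $y$ is $\widehat H$-equivalent (respectively descent equivalent) to $\widetilde x$.
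\end{lemma}
\begin{proof} Let $d$ be the degree, let $F$ be $\pi$-finite and let $a\in\pi_0F(Y)$. The homotopy quotient $F'=(F^d)_{h\mathfrak S_d}$ by the symmetric group is $\pi$-finite. A section of $F'$ over $T$ is a finite \'etale cover of $T$ of degree $d$ together with a section of $F$ over that cover. So $(Y,a)$ is a section of $F'$ over $X$. Its values at $x$ and $y$ agree, hence there is a $K$-isomorphism $Y_x\cong Y_y$ matching the restrictions of $a$. Thus the set of those $\widetilde y\in Y_y(K)$ with $\widetilde y^*a=\widetilde x^*a$ is not empty. These subsets of the finite set $Y_y(K)$ are stable under finite intersections, as we see by taking products of sheaves, so they have a common element. For descent equivalence the proof is the same, since a cover of degree $d$ together with a $G$-torsor on it is the same as a torsor under the linear group $G^d\rtimes\mathfrak S_d$.
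\end{proof}

\section{Real closures}

\begin{notn} Let $Y_r$ be the real spectrum of a scheme $Y$, and let $R_\eta$ be the real closed field attached to $\eta\in Y_r$. For $Y=\Spec K$ we write $\Sper K$ for this space, which is profinite, and $K_\xi$ for the real closure at $\xi\in\Sper K$. If $Y$ is a variety over a real closed field $R$, then $Y_r$ has finitely many connected components, and their traces on $Y(R)$ are the semi-algebraic components of $Y(R)$ (see \S7.5 of \cite{BCR}). Let $\omega\in H^1(\mathbb Q,\Z/2)$ be the class of $-1$.
\end{notn}
\begin{thm}[Scheiderer, Mah\'e]\label{quoted} Let $Y$ be a variety over a field of characteristic zero.
\begin{enumerate}
\item[$(a)$] The colimit of the groups $H^i(Y,\Z/2)$ under multiplication by $\omega$ is isomorphic to $\bigoplus_pH^p(Y_r,\Z/2)$. The component of a class in $H^0(Y_r,\Z/2)$ is given by its restrictions to the fields $R_\eta$.
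\item[$(b)$] If $Y$ is affine and $C\subseteq Y_r$ is open and closed, then there is a non-degenerate quadratic space on $Y$ whose signature is a power of $2$ on $C$ and zero elsewhere.
\end{enumerate}
\end{thm}
\begin{proof} See Corollary 7.19 of \cite{Sc1} for $(a)$, and \cite{Ma} for $(b)$.
\end{proof}
The next two lemmas are essentially known; compare \S11 of \cite{Pa}, \cite{HM} and \cite{KSW}. We include proofs because we need them for singular varieties over any real closed field.
\begin{lemma}\label{same} Let $Y$ be a variety over a real closed field $R$. Two points in the same semi-algebraic component of $Y(R)$ are $\widehat H$-equivalent and descent equivalent.
\end{lemma}
\begin{proof} Let $F$ be $\pi$-finite and $a\in\pi_0F(Y)$. The fields $R$ and $R_\eta$ have equivalent \'etale sites, so $a$ defines a function $Y_r\to\pi_0F(R)$. Let $b$ be its value at $\eta$. The limit of the affine \'etale $Y$-schemes $W$ equipped with a lift of $\Spec R_\eta\to Y$ is the spectrum of a henselian local ring with residue field $R_\eta$. By $(a)$ and $(b)$ of \ref{facts} the classes $a$ and $b$ agree on one such $W$. The map $W_r\to Y_r$ is open, so our function is locally constant.

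Now let $T$ be a $G$-torsor over $Y$. For a $G$-torsor $P$ over $R$, the set of $u\in Y(R)$ with $T_u\cong P$ is the image of the $R$-points under the smooth map $\Isom(Y\times P,T)\to Y$. So it is open and semi-algebraic. These sets partition $Y(R)$, hence they are also closed.
\end{proof}
\begin{lemma}\label{different} Let $Y$ be a connected variety over $K$, and suppose that $x,y\in Y(K)$ lie in different semi-algebraic components of $Y(K_\xi)$ for some $\xi$. Then $x,y$ are not cohomologically equivalent. If $Y$ is quasi-projective they are not descent equivalent either.
\end{lemma}
\begin{proof} By Theorem \ref{quoted} some class in $H^i(Y_{K_\xi},\Z/2)$ separates the points. It comes from $H^i(Y_L,\Z/2)=H^i(Y,\Ind_L^K\Z/2)$ for a finite extension $L\subset K_\xi$ of $K$. This proves the first claim. Similarly a quadratic space on $Y_{K_\xi}$ descends to some $Y_L$, and so gives a torsor over $Y$ under the Weil restriction of an orthogonal group. For the second claim we may therefore assume that $K$ is real closed, and look for a quadratic space with different signatures at $x$ and $y$.

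Choose an ample line bundle $\mathcal L$ generated by finitely many sections $s_i$ whose non-vanishing loci $Y_{s_i}$ are affine, and put $s=\sum s_i^2$. Then $Y_s$ is affine and contains $Y(K)$. By Theorem \ref{quoted} it carries a quadratic space with different signatures at $x$ and $y$. Doubling it and adding a hyperbolic space, we may assume that the underlying module is free. After multiplication by $s^m$, for $m$ large, it is given by a symmetric $n\times n$ matrix $B$ of global sections of $\mathcal L^{2m}$.

The zero scheme of $\det B$ has no $K$-points. By the real Nullstellensatz, $-1$ is a sum of squares modulo $\det B$ on each $Y_{s_i}$. Clearing denominators and summing over $i$ we get an identity $\sum w_j^2=h\det B$ on $Y$, where the $w_j$ are sections of some $\mathcal L^N$ and include all the $s_i^N$. Let $B'$ be $h$ times the adjugate of $B$. Choose symmetric integral $r\times r$ Clifford matrices $e_j$, so that $e_ie_j+e_je_i=2\delta_{ij}$, and put $T=\sum w_je_j$. Set
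$$\Phi=\begin{pmatrix}B\otimes1&1\otimes T\\1\otimes T&B'\otimes1\end{pmatrix},\qquad
\Phi_j=\begin{pmatrix}0&1\otimes e_j\\1\otimes e_j&0\end{pmatrix}.$$
Then $\Phi$ is a symmetric bilinear form on $V=(\mathcal L^{-m})^{\oplus nr}\oplus(\mathcal L^{m-N})^{\oplus nr}$. Both $BB'$ and $T^2$ are the scalar $\sum w_j^2$, and $Te_j+e_jT=2w_j$, which gives $\Phi\Phi_j\Phi=2w_j\Phi$. The $w_j$ have no common zero, so the kernel and the image of $\Phi$ are locally direct summands. Hence $V/\ker\Phi$ is a non-degenerate quadratic space on $Y$. At a $K$-point $B$ is invertible and the Schur complement $B'\otimes1-B^{-1}\otimes T^2$ vanishes, so the fibre is the sum of $r$ copies of $B$. Its signatures at $x$ and $y$ differ.
\end{proof}
\begin{defn}\label{Kr} We treat all the real closures at once, as in \cite{Sc2}. Consider the pairs $(L,C)$, where $L$ is an \'etale $K$-algebra and $C\subseteq\Sper L$ is open and closed and maps bijectively onto $\Sper K$. A morphism $(L,C)\to(L',C')$ is a $K$-algebra map $L\to L'$ under which $C'$ goes to $C$. This category is filtered; let $K^r$ be the colimit of the algebras $L$. For a number field $K^r$ is the product of its real closures, and $K^r=0$ if $K$ is not formally real.

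Let $\Psi$ be a functor from $K$-algebras to sets which commutes with finite products and filtered colimits. Performing the same construction over each open and closed subset of $\Sper K$, we see that $\Psi(K^r)$ is the set of global sections of a sheaf of sets on $\Sper K$ with stalks $\Psi(K_\xi)$. So $\Psi(K^r)$ injects into $\prod_\xi\Psi(K_\xi)$. Since $\Sper K$ is profinite, $\Psi(K^r)$ is non-empty if all the $\Psi(K_\xi)$ are, and a map of such functors which is surjective on each $K_\xi$ is surjective on $K^r$. For a finite $\Gamma_K$-module $M$ let
$$\rho^i:H^i(K,M)\longrightarrow H^i(K^r,M)$$
be the restriction, and let $H^i_c(K,M)$ be the cohomology of the homotopy fibre of $R\Gamma(K,M)\to R\Gamma(K^r,M)$.
\end{defn}
\begin{lemma}\label{rho} Let $M$ be a finite $\Gamma_K$-module.
\begin{enumerate}
\item[$(a)$] If $\cd K(\sqrt{-1})\leq2$ then $H^i_c(K,M)=0$ for $i\geq3$. Equivalently, $\rho^2$ is surjective and $\rho^i$ is bijective for $i\geq3$.
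\item[$(b)$] If every finite extension of $K$ has SAP then $\rho^1$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof} The vanishing in $(a)$ is clear when $M$ has odd order, and it passes to extensions and direct summands. A $2$-primary module $M$ is a direct summand of $\Ind_L^KM$ for an extension $L|K$ of odd degree over which $M$ is a successive extension of copies of $\Z/2$. So we may assume that $M=\Ind_L^K\Z/2$. For $i\geq1$ the map $\rho^i$ is then $H^i(L,\Z/2)\to H^0(\Sper L,\Z/2)$. The long exact sequence for $L(\sqrt{-1})|L$ shows that multiplication by $\omega$ from $H^i(L,\Z/2)$ to $H^{i+1}(L,\Z/2)$ is surjective for $i=2$ and bijective for $i\geq3$. Now $(a)$ follows from Theorem \ref{quoted}.

For $(b)$ let $n$ be a multiple of $4$ which kills $M$. Let $E|K$ be a finite Galois extension which contains $\mu_n$ and splits $M$. Consider the pairs $(\sigma,m)$, where $\sigma\in\Gal(E|K)$ is an involution inverting $\mu_n$, and $m\in M$ satisfies $\sigma m=-m$. Put $L=E^\sigma$. The map $\mu_n\to M$ taking a fixed generator to $m$ is $\Gamma_L$-equivariant, so it extends to a map $\Ind_L^K\mu_n\to M$. Let $M'\to M$ be the sum of these maps. Every class in $H^1(K_\xi,M)$ is represented by a cocycle $\sigma\mapsto m$ for one of our pairs, so $H^1(K_\xi,M')\to H^1(K_\xi,M)$ is onto. Hence so is $H^1(K^r,M')\to H^1(K^r,M)$, and we may assume that $M=\Ind_L^K\mu_n$. In this case $\rho^1$ is the sign map $L^*/L^{*n}\to H^0(\Sper L,\Z/2)$, which is onto by SAP.
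\end{proof}

\section{Obstruction theory over admissible fields}

\begin{lemma}\label{hasse} Let $K$ be admissible, and let $P$ be a $\pi$-finite sheaf on $\Spec K$ with $\tau_{\leq1}P\simeq K(M,1)$ for a finite $\Gamma_K$-module $M$. If $P(K_\xi)\neq\emptyset$ for every $\xi\in\Sper K$, then $P(K)\neq\emptyset$.
\end{lemma}
\begin{proof} By \ref{Kr} there is a point $p\in P(K^r)$. We construct points $s_n\in(\tau_{\leq n}P)(K)$ which are homotopic over $K^r$ to the image of $p$; for large $n$ this proves the claim. The point $s_1$ exists because $\rho^1$ is onto. Given $s_n$, let $Q$ be the fibre of $\tau_{\leq n+1}P\to\tau_{\leq n}P$ over $s_n$, and let $A$ be its band. The point $p$ and a homotopy from its image to $s_n$ give a point $q\in Q(K^r)$. So the class of $Q$ in $H^{n+2}(K,A)$ is killed by $\rho^{n+2}$, and it vanishes by Lemma \ref{rho}. Thus $Q\simeq K(A,n+1)$. Since $\rho^{n+1}$ is onto, some point of $Q(K)$ is homotopic to $q$ over $K^r$. Let $s_{n+1}$ be its image.
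\end{proof}
\begin{thm}\label{criterion} Let $X$ be a connected variety over an admissible field $K$. For $x,y\in X(K)$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $x$ and $y$ are $\widehat H$-equivalent,
\item[$(ii)$] $x$ and $y$ are \'etale--cohomologically equivalent,
\item[$(iii)$] for each finite \'etale $Y\to X$ and each $\widetilde x\in Y(K)$ above $x$ there is a $\widetilde y\in Y(K)$ above $y$ with two properties: $\widetilde x^*c=\widetilde y^*c$ for all finite $\Gamma_K$-modules $M$ and all $c\in H^2(Y,M)$, and $\widetilde x,\widetilde y$ lie in the same semi-algebraic component of $Y(K_\xi)$ for all $\xi\in\Sper K$.
\end{enumerate}
\end{thm}
\begin{proof} Lemma \ref{lift}, applied to the component of $\widetilde x$, shows that $(i)$ implies $(ii)$. Cohomologically equivalent points lie on the same connected component, so $(ii)$ implies $(iii)$ by Lemma \ref{different}.

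Assume $(iii)$. Let $F$ be $\pi$-finite, let $a\in F(X)$, and take $a_0=x^*a$ as the base point of $F$. Let $F'$ be the fibre of $F\to\tau_{\leq1}F$. It is pointed and simply connected, so $\tau_{\leq2}F'\simeq K(M,2)$ with $M=\pi_2(F,a_0)$. Let $Y$ be the sheaf on $X$ of paths in $\tau_{\leq1}F$ from the image of $a_0$ to the image of $a$. Since $X$ is connected, $a$ and $a_0$ have the same image in $\tau_{\leq0}F$. Therefore $Y$ is a torsor under the finite \'etale group $\pi_1(F,a_0)$, and so it is a finite \'etale cover of $X$. The tautological path lifts the pull-back of $a$ to a section $a'\in F'(Y)$. The constant path is a point $\widetilde x\in Y(K)$ above $x$, and $\widetilde x^*a'$ is the base point.

Choose $\widetilde y$ as in $(iii)$, and let $P$ be the sheaf on $\Spec K$ of paths in $F'$ from $\widetilde x^*a'$ to $\widetilde y^*a'$. Then $\tau_{\leq1}P$ is the corresponding sheaf of paths in $K(M,2)$. It has a section, by the first property of $\widetilde y$ applied to the image of $a'$ in $H^2(Y,M)$. So $\tau_{\leq1}P\simeq K(M,1)$. By the second property and Lemma \ref{same} all the spaces $P(K_\xi)$ are non-empty. Lemma \ref{hasse} now gives $\widetilde x^*a'=\widetilde y^*a'$ in $\pi_0F'(K)$, and hence $x^*a=y^*a$ in $\pi_0F(K)$.
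\end{proof}

\section{Brauer classes versus $H$-equivalence}

\begin{lemma}\label{symbol} If $\cd K(\sqrt{-1})\geq3$, then there are a prime $\ell$, a finite extension $L|K$ containing $\mu_\ell$ and $\sqrt{-1}$, and $a_1,a_2,a_3\in L^*$ such that the product of Kummer classes $(a_1)(a_2)(a_3)\in H^3(L,\Z/\ell)$ is not zero.
\end{lemma}
\begin{proof} For some $\ell$ an $\ell$-Sylow subgroup of $\Gamma_{K(\sqrt{-1})}$ has non-zero $H^3$ with coefficients in $\Z/\ell$. Its fixed field contains $\mu_\ell$. So $H^3(L,\Z/\ell)\neq0$ for some finite $L|K$ containing $\mu_\ell$ and $\sqrt{-1}$. This group is generated by products of Kummer classes, by the norm residue theorem \cite{Vo}.
\end{proof}
\begin{lemma}\label{duality} Suppose that $K$ satisfies condition $(iii)$ of Theorem \ref{A}. Then $\cd K\leq2$. Moreover for every finite $\Gamma_K$-module $M$ and every non-zero $c\in H^2(K,M)$ there are an $m$ and an equivariant map $\phi:M\to\mu_m$ with $\phi_*c\neq0$.
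\end{lemma}
\begin{proof} By transitivity the corestriction $\Br(L')\to\Br(L)$ is injective for all finite extensions $L'|L|K$. Suppose that $L$ and $a_1,a_2,a_3$ are as in Lemma \ref{symbol}, and put $L'=L(a_3^{1/\ell})$. The restriction of $(a_1)(a_2)$ to $L'$ has corestriction $\ell(a_1)(a_2)=0$, so it is zero. Therefore $(a_1)(a_2)$ is the class of a cyclic algebra $(b)(a_3)$, and
$$(a_1)(a_2)(a_3)=(b)(a_3)(a_3)=(b)(a_3)(-1)=0,$$
a contradiction. So $\cd K(\sqrt{-1})\leq2$. As $K$ is not formally real, $\Gamma_K$ is torsion-free, and $\cd K\leq2$ by \cite{Se2}.

Let $n$ kill $M$, and let $L|K$ be a finite Galois extension which contains $\mu_n$ and splits $M$. For a finite $\Z/n[\Gal(L|K)]$-module $N$, let $C(N)$ be its largest quotient on which the group acts by the cyclotomic character. Both $H^2(K,N)$ and $H^2(K,C(N))$ are right exact in $N$, because $\cd K\leq2$. For the free module $N=\Ind_L^K\mu_n$, the quotient map is the norm $N\to\mu_n$. On $H^2$ it induces the corestriction $\Br(L)[n]\to\Br(K)[n]$, which is injective by assumption and surjective by right exactness. Taking a free presentation of $M$ we get $H^2(K,M)\cong H^2(K,C(M))$. Since $C(M)$ is a direct sum of modules $\mu_m$, the claim follows.
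\end{proof}
\begin{prop}\label{cores} Let $L|K$ be a finite extension and let $A$ be a non-split central simple $L$-algebra with trivial corestriction. Then there is a connected smooth affine variety over $K$ with two rational points which are \'etale--Brauer equivalent but not $H$-equivalent.
\end{prop}
\begin{proof} Let $n$ be the degree of $A$. Embed the Weil restriction $G=R_{L/K}PGL_n$ into some $SL_N$, and put $X=SL_N/G$. This variety is smooth and connected, and it is affine because $G$ is reductive. The kernel of the universal cover of $G$ is $M=\Ind_L^K\mu_n$. Let $c\in H^2(X,M)$ be the coboundary of the $G$-torsor $SL_N\to X$. Let $x$ be the image of $1$, so that $x^*c=0$. As $H^1(K,SL_N)$ is trivial, every $G$-torsor over $K$ is the fibre over a rational point. So there is a $y\in X(K)$ for which $y^*c\in H^2(K,M)=\Br(L)[n]$ is the class of $A$. By Lemma \ref{restate} the points $x,y$ are not $H$-equivalent.

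Over $\mathbb C$ the group $SL_N$ is $2$-connected. Hence the homogeneous space is simply connected, and $c$ induces an isomorphism from its second homotopy group onto $\pi_1(G)=M$. By the Hurewicz theorem and the comparison theorems, $\overline X$ is simply connected and $\phi\mapsto\phi_*c$ is an isomorphism $\Hom(M,\mu_m)\to H^2(\overline X,\mu_m)$. It is $\Gamma_K$-equivariant because $c$ is defined over $K$. By the Hochschild--Serre spectral sequence, $H^2(X,\mu_m)$ is generated by $H^2(K,\mu_m)$ and the classes $\phi_*c$ with $\phi$ equivariant. Every equivariant map $M\to\overline K^*$ is a power of the norm. So the image of $y^*\phi_*c$ in $\Br(K)$ is a multiple of the corestriction of $A$, which is zero. Every element of $\Br(X)$ comes from some $H^2(X,\mu_m)$, so $x,y$ are Brauer equivalent. We conclude by Remark \ref{formal}.
\end{proof}
\begin{proof}[Proof of Theorem \ref{A}] Assume $(iii)$. By Lemma \ref{duality} the field $K$ is admissible, and it has no orderings. For any variety $Y$ the map $H^2(Y,\mu_m)\to\Br(Y)[m]$ is onto, and for $Y=\Spec K$ it is bijective. So, by Lemma \ref{duality} again, two points of $Y(K)$ are Brauer equivalent if and only if they agree on $H^2(Y,M)$ for all finite $M$. Thus condition $(iii)$ of Theorem \ref{criterion} is \'etale--Brauer equivalence, and $(i)$ follows from that theorem and Lemma \ref{restate}.

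Clearly $(i)$ implies $(ii)$. Assume $(ii)$. The corestrictions are injective by Proposition \ref{cores}. Let $X$ be the quadric $t^2-u^2-v^2-w^2=1$. As $\overline X\cong SL_2$, it is simply connected and $H^2(X,\mu_m)=H^2(K,\mu_m)$. So the points $(\pm1,0,0,0)$ are \'etale--Brauer equivalent, and hence $H$-equivalent. If $K$ had an ordering $\xi$, the sign of $t$ would put them in different components of $X(K_\xi)$, contradicting Lemma \ref{different}.
\end{proof}

\section{Descent equivalence versus $H$-equivalence}

\begin{lemma}\label{azumaya} Let $Y$ be a geometrically connected quasi-projective variety over $K$, let $M$ be a finite $\Gamma_K$-module and let $c\in H^2(Y,M)$. Then there is a linear algebraic group $G$ with central subgroup $M$ such that $c$ is the coboundary of a $G/M$-torsor over $Y$.
\end{lemma}
\begin{proof} Embed $M$ into a torus $Q=(R_{L/K}\mathbb G_m)^r$. The image of $c$ in $H^2(Y,Q)=H^2(Y_L,\mathbb G_m)^r$ is torsion. By Gabber's theorem (Theorem 4.2.1 of \cite{CTS}), every torsion class in $H^2(\cdot,\mathbb G_m)$ of a quasi-projective scheme is the class of an Azumaya algebra. So for some $n$ the image of $c$ is the coboundary of a $G/Q$-torsor, where $G=(R_{L/K}GL_n)^r$. Let $\mathcal G$ be an $M$-gerbe over $Y$ with class $c$. It maps to the $Q$-gerbe of liftings of this torsor to $G$. We get a morphism $\mathcal G\to BG$ which is the inclusion $M\subset G$ on automorphism groups. The composite $\mathcal G\to B(G/M)$ kills these automorphisms, so it comes from a $G/M$-torsor $T$ over $Y$. Now $\mathcal G$ maps to the $M$-gerbe of liftings of $T$ to $G$, compatibly with the bands. Such a map is an equivalence.
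\end{proof}
\begin{defn} We say that $K$ satisfies the Hasse principle for simply connected groups if every torsor over $K$ under a semisimple simply connected group, which is trivial over all the $K_\xi$, is trivial. When $\cd K\leq2$ there are no orderings, and this is the assertion of Serre's Conjecture II.
\end{defn}
\begin{thm}\label{descent} Let $K$ be admissible.
\begin{enumerate}
\item[$(a)$] On a connected quasi-projective variety over $K$, descent equivalent points are $\widehat H$-equivalent.
\item[$(b)$] If $K$ satisfies the Hasse principle for simply connected groups, then on a connected variety over $K$, $\widehat H$-equivalent points are descent equivalent.
\item[$(c)$] If it does not, then some connected smooth affine variety over $K$ has $H$-equivalent points which are not descent equivalent.
\end{enumerate}
\end{thm}
\begin{proof} For $(a)$ we check condition $(iii)$ of Theorem \ref{criterion}. We may assume that $Y$ is connected. It is then geometrically connected and quasi-projective. By Lemma \ref{lift} some $\widetilde y$ above $y$ is descent equivalent to $\widetilde x$. It has the two required properties by Lemmas \ref{azumaya} and \ref{different}.

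For $(b)$ we reduce to simply connected groups by an isogeny, in the manner of Sansuc \cite{Sa}. Let $x,y\in X(K)$ be $\widehat H$-equivalent and let $T$ be a $G$-torsor over $X$. After twisting we may assume that $T_x$ has a rational point, and we must find one on $T_y$. Let $Y=T/G^0$, let $\widetilde x\in Y(K)$ be the image of a point of $T_x(K)$, and choose $\widetilde y$ as in Theorem \ref{criterion}$(iii)$. It is enough to show that any torsor over $Y$ under a connected linear group, if trivial at $\widetilde x$, is trivial at $\widetilde y$. Let $T$ and $G$ now denote such a torsor and its group. Torsors over $K$ under unipotent groups are trivial, so we may divide by the unipotent radical and assume that $G$ is reductive.

Let $Z$ be the connected centre of $G$, and let $G^{sc}$ be the universal cover of its derived group. Let $n$ be the degree of a finite Galois extension splitting $Z$; it kills $H^1(K,Z)$. The map
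$$G^{sc}\times Z\longrightarrow G,\qquad(g,z)\longmapsto gz^n$$
is surjective with finite central kernel $M$. The coboundary of $T$ in $H^2(Y,M)$ vanishes at $\widetilde x$, and therefore at $\widetilde y$. So $T_{\widetilde y}$ lifts to a torsor $T'$ under $G^{sc}\times Z$. By Lemma \ref{same} the torsor $T_{\widetilde y}$ is trivial over each $K_\xi$, hence over $K^r$. So over $K^r$ the torsor $T'$ is induced from an $M$-torsor. Since $\rho^1$ is onto, we can twist the lift $T'$ by a class in $H^1(K,M)$ so that it becomes trivial over $K^r$. Its $G^{sc}$-component is then trivial by the Hasse principle. Thus the class of $T_{\widetilde y}$ lies in the image of $nH^1(K,Z)=0$.

For $(c)$ let $P$ be a non-trivial torsor under a semisimple simply connected group $G\subset SL_N$ which is trivial over each $K_\xi$. Put $X=SL_N/G$. Let $x$ be the image of $1$, and choose $y\in X(K)$ with fibre $P$. These points are not descent equivalent. As in Proposition \ref{cores}, $\overline X$ is simply connected, and now $H^2(X,M)=H^2(K,M)$ for all finite $M$. Both points lift to $SL_N(K_\xi)$, which is semi-algebraically connected. So they are $H$-equivalent by Theorem \ref{criterion}.
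\end{proof}
\begin{proof}[Proof of Theorem \ref{C}] These fields are admissible; for number fields SAP follows from weak approximation. The Hasse principle for simply connected groups is trivial for $\mathbb R$ and $\mathbb C$. For $p$-adic fields it is due to Kneser, and for number fields to Kneser, Harder and Chernousov (Theorems 6.4 and 6.6 of \cite{PR}). Now apply Theorem \ref{descent} and Lemma \ref{restate}.
\end{proof}
\begin{rem}\label{three} The conclusion of Theorem \ref{C} is false whenever $\cd K=3$. By a theorem of Suslin (see II.4.5 of \cite{Se1}) there is then a central simple algebra $A$ over a finite extension $L|K$ whose reduced norm is not onto. So the simply connected group $G=R_{L/K}SL_1(A)$ has a non-trivial torsor. Choose an open subset $U$ of a representation of $G$, with complement of codimension at least three, which is a $G$-torsor over a smooth quasi-projective variety $X$ (Remark 1.4 of \cite{To}). Every twist of $U$ is open and dense in an affine space, so every $G$-torsor over $K$ occurs as a fibre. On the other hand $\overline X$ is $3$-connected, so all the groups $H^i(K,\pi_i(\overline X))$ vanish. By Theorem 7.6 of \cite{Pa}, any two rational points of $X$ are $H$-equivalent.
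\end{rem}

\section{Varieties attached to finite complexes}

\begin{defn} A marked complex over $K$ is a finite $G$-CW complex $S$, for a finite quotient $G$ of $\Gamma_K$, together with two fixed vertices $x,y$. By equivariant simplicial approximation and subdivision we may replace $S$, up to equivariant homotopy equivalence, by the nerve of a finite $G$-poset in which $x,y$ are fixed elements. In particular $S$ defines a sheaf on $\Spec K$. For a space $F$, a map from the Borel construction $S_{hG}$ to $F$ gives a map from the sheaf $S$ to the constant sheaf $F$.

We say that $x,y$ are homologous if for every $n\geq1$ the class of $x-y$ vanishes in the hypercohomology group $H^0(K,C_*(S,\Z/n))$. Equivalently, $x$ and $y$ agree in $\pi_0(\Z/n[S])(K)$, where $\Z/n[S]$ is the free simplicial $\Z/n$-module on $S$. Truncations of chain complexes will refer to the homological degree.
\end{defn}
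\begin{lemma}\label{cells} Let $G$ be a finite group, $S_0$ a non-empty finite $G$-CW complex, $F$ a simply connected $\pi$-finite space and $N\geq2$. Every map $(S_0)_{hG}\to F$ extends to $S_{hG}$ for some finite $G$-CW complex $S\supseteq S_0$ such that $S\to F$ is $N$-connected. The same holds with $N=2$ when $F=B\Pi$ for a finitely presented group $\Pi$.
\end{lemma}
\begin{proof} Attaching a free orbit of $k$-cells to $S$ changes $S_{hG}$, up to homotopy, by attaching a single $k$-cell. So any element of $\pi_k(F,S)$ can be killed by attaching one free orbit and extending the map. In the first case we make $S$ connected and simply connected with finitely many cells. After that the first non-zero group $\pi_k(F,S)=H_k(F,S)$ is finitely generated, so we can kill it and continue. In the second case we use $1$-cells to make $S$ connected and $\pi_1(S)\to\Pi$ onto. The kernel is finitely generated as a normal subgroup, and we kill it with $2$-cells.
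\end{proof}
The next construction is a twisted form of the familiar realisation of a simplicial complex as a union of affine spaces.
\begin{lemma}\label{realise} For every marked complex $S$ over $K$ there is an affine variety $Z$ with points $x,y\in Z(K)$ which has the following properties.
\begin{enumerate}
\item[$(a)$] Let $F$ be a $\pi$-finite sheaf, or the constant sheaf $B\Pi$ for a discrete group $\Pi$. Then $F(Z)\simeq\Map(S,F)$, compatibly with evaluation at $x$ and $y$.
\item[$(b)$] Suppose that $S$ is connected, $\pi_1(S)$ has no non-trivial finite quotients, and the marked points are homologous. Then $Z$ is connected and $x,y$ are \'etale--cohomologically equivalent.
\end{enumerate}
\end{lemma}
\begin{proof} We assume that $S$ is a poset, and write $G=\Gal(E|K)$. In the affine space over $E$ with coordinates $t_s$, for $s\in S$, consider the closed subscheme given by $\sum t_s=1$ and by $t_st_{s'}=0$ for all incomparable $s,s'$. The diagonal action of $G$ on $E$ and on the coordinates descends it to an affine variety $Z$ over $K$. Fixed elements of $S$ give rational points of $Z$.

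For a non-empty chain $\sigma\subseteq S$ let $i_\sigma:\Delta_\sigma\to Z_E$ be the affine space on which $t_s=0$ for all $s\notin\sigma$. For a truncated sheaf $\mathcal F$ on $Z_E$, the map from $\mathcal F$ to the finite homotopy limit $\lim_\sigma i_{\sigma*}i_\sigma^*\mathcal F$ is an equivalence. Indeed the non-zero coordinates of a geometric point $z$ form a chain $\sigma_0$. The stalk of the limit at $z$ is the limit of the constant diagram $\mathcal F_z$ over the chains containing $\sigma_0$, and these form a contractible poset. We also have $F(\Delta_\sigma)\simeq F(E)$. For $\pi$-finite $F$ this is \ref{facts}$(a)$, and for $B\Pi$ it holds because $\Pi$-torsors over a connected normal variety have finite monodromy. Therefore
$$F(Z_E)\simeq\lim_\sigma F(E)\simeq\Map(|S|,F(E)),$$
equivariantly for $G$. Taking homotopy fixed points gives $(a)$.

The construction commutes with base change. Under the assumptions of $(b)$, part $(a)$ over $\overline K$ shows that $\overline Z$ is connected and has no non-trivial connected finite \'etale covers. A class in $H^i(Z,M)$ is a map $S\to K(M,i)$. If $nM=0$ it factors through $\Z/n[S]$, so it takes the same value at $x$ and $y$. We conclude by Remark \ref{formal}.
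\end{proof}
\begin{example}\label{thompson} Let $K$ be a $p$-adic field and let $G$ be the Galois group of its unramified quadratic extension. Let $\Pi$ be Thompson's group $V$, which is finitely presented, infinite and simple, and contains an involution \cite{CFP}. Take $S_0=\{x,y\}$. Map $(S_0)_{hG}=BG\amalg BG$ to $B\Pi$ by the trivial homomorphism on the first copy and by an embedding on the second. Lemma \ref{cells} gives a connected marked complex $S$ with $\pi_1(S)=\Pi$. Its reduced homology lies in degrees at least two, and $\Gamma_K$ acts through $\widehat{\Z}$, which has cohomological dimension one. So $x,y$ are homologous. By Lemma \ref{realise} the corresponding points of $Z$ are \'etale--Brauer equivalent, but they are separated by a section of $B\Pi$. By Lemma \ref{restate} they are not $H$-equivalent.
\end{example}
\begin{prop}\label{smoothing} Let $L|K$ be a finite extension and let $S$ be a simply connected marked complex over $L$ whose marked points are homologous. Suppose that there is a map $a$ from $S$ to a $\pi$-finite sheaf $F$ on $\Spec L$ with $a(x)\neq a(y)$ in $\pi_0F(L)$. Then some connected smooth affine variety over $K$ has two rational points which are \'etale--cohomologically equivalent but not $H$-equivalent.
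\end{prop}
\begin{proof} Let $R$ be the direct image along $\Spec L\to\Spec K$. On simplicial $\Gamma_L$-sets it is coinduction, so $RS$ is a product of $[L:K]$ copies of $S$. Thus $RS$ is a simply connected marked complex over $K$. The sheaf $RF$ is $\pi$-finite and $(RF)(K)=F(L)$, so $Ra$ separates the marked points. For the same reason the marked points agree in $R(\Z/n[S])$. The map $RS\to\Z/n[RS]$ factors through the equivariant multilinear map $R(\Z/n[S])\to\Z/n[RS]$, so they are homologous. We may therefore assume that $L=K$.

Let $Z$ be given by Lemma \ref{realise}, and regard $a$ as a point of $F(Z)$. Embed $Z$ as a closed subscheme of $\mathbb A^N_K$. By $(a)$ and $(b)$ of \ref{facts}, applied to the henselisation along $Z$, the embedding factors through an affine \'etale $\mathbb A^N_K$-scheme $X$ such that $a$ comes from $F(X)$. We may replace $X$ by the component containing $Z$. The images of $x$ and $y$ in $X$ are \'etale--cohomologically equivalent by Remark \ref{formal}, and they are not $H$-equivalent by Lemma \ref{restate}.
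\end{proof}

\section{Cohomological equivalence versus $H$-equivalence}

\begin{defn}\label{F} For a prime $\ell$ let $F_\ell$ be the homotopy fibre of the cup product
$$K(\Z/\ell,2)\times K(\Z/\ell,2)\longrightarrow K(\Z/\ell,4).$$
It is a simply connected $\pi$-finite space. It is the total space of a principal fibration over $K(\Z/\ell,2)^2$; let $j:K(\Z/\ell,3)\to F_\ell$ be the inclusion of the fibre. Let $T$ be a scheme or a space; in the second case $F_\ell(T)$ means $\Map(T,F_\ell)$. The group $H^3(T,\Z/\ell)$ acts on $\pi_0F_\ell(T)$, and the stabiliser of a point lying above $(0,v)\in H^2(T,\Z/\ell)^2$ is
\begin{equation}\label{stab}
v\cup H^1(T,\Z/\ell).
\end{equation}
Indeed, by the exact sequence of a fibration, the stabiliser is the image of the fundamental group $H^1(T,\Z/\ell)^2$ of $K(\Z/\ell,2)^2(T)$ at $(0,v)$. By bilinearity the cup product sends $(s,s')$ to $\pm s\cup v$.
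\end{defn}
\begin{lemma}\label{null} The composite $K(\Z/\ell,3)\to F_\ell\to\tau_{\leq4}\Z[F_\ell]$ is homotopic to a constant map.
\end{lemma}
\begin{proof} We must show that $j$ induces the zero map, in the derived category, on the $4$-truncations of the reduced integral chain complexes. As $H_4(K(\Z/\ell,3),\Z)=0$, the source is $\Z/\ell[3]$. For any complex $C$ there is a natural isomorphism $\Hom(\Z/\ell[3],C)\cong H_4(C\otimes^{\mathbb L}\Z/\ell)$. So it is enough to show that $j$ is zero on $H_4(\cdot,\Z/\ell)$, or dually on $H^4(\cdot,\Z/\ell)$.

The group $H^4(K(\Z/\ell,3),\Z/\ell)$ is generated by the Bockstein $\beta\iota$ of the fundamental class. Let $u,v$ be the fundamental classes of the base $K(\Z/\ell,2)^2$. In the Serre spectral sequence $\iota$ transgresses to $\pm uv$, so $\beta\iota$ transgresses to $\pm(\beta u\cdot v+u\cdot\beta v)$. This class is non-zero by the K\"unneth formula. It remains non-zero in $E_5^{5,0}$, since the rows $1$ and $2$ and the group $E_2^{1,3}$ vanish. Hence $\beta\iota$ is not in the image of $j^*$.
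\end{proof}
\begin{prop}\label{large} If $\cd K(\sqrt{-1})\geq3$, then condition $(ii)$ of Theorem \ref{B} fails.
\end{prop}
\begin{proof} Let $\ell$, $L$ and $a_1,a_2,a_3$ be as in Lemma \ref{symbol}. Let $G$ be the Galois group over $L$ of the field generated by the $\ell$-th roots of the $a_i$. The non-zero class $(a_1)(a_2)(a_3)$ is the inflation of a class $\alpha\in H^3(G,\Z/\ell)$. Take $S_0=\{x,y\}$. Map $(S_0)_{hG}=BG\amalg BG$ to $F_\ell$ by the constant map on the first copy and by $j\circ\alpha$ on the second. Extend this by Lemma \ref{cells} so that $S\to F_\ell$ is $5$-connected. Then $S$ is simply connected. By (\ref{stab}), with $v=0$, the images of $x$ and $y$ in $\pi_0F_\ell(L)$ differ. By Proposition \ref{smoothing} it remains to show that $x,y$ are homologous.

Put $C=C_*(S,\Z/n)$. In the derived category of $G$-modules $\tau_{\leq4}C$ is isomorphic to $\tau_{\leq4}C_*(F_\ell,\Z/n)$ with the trivial action. So $x-y$ vanishes in $H^0(G,\tau_{\leq4}C)$ by Lemma \ref{null}. Let $\Gamma_0$ be the Galois group over $L$ of the field generated by all $\ell$-power roots of $1,a_1,a_2,a_3$. The map $\Gamma_L\to G$ factors through $\Gamma_0$. Since $L$ contains $\mu_\ell$ and $\sqrt{-1}$, the group $\Gamma_0$ is an extension of a closed subgroup of $\Z_\ell$ by a closed subgroup of $\Z_\ell^3$, so $\cd\Gamma_0\leq4$. Therefore $H^0(\Gamma_0,\tau_{\geq5}C)=0$. It follows that $x-y$ vanishes in $H^0(\Gamma_0,C)$, and hence in $H^0(L,C)$.
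\end{proof}
\begin{prop}\label{nonsap} If $\cd K(\sqrt{-1})\leq2$ and some finite extension $L|K$ does not have SAP, then condition $(ii)$ of Theorem \ref{B} fails.
\end{prop}
\begin{proof} By Lemma \ref{rho} we have $H^3(L,\Z/2)\cong H^0(\Sper L,\Z/2)$, and $\omega^2\cup(a)$ corresponds to the sign of $a$. So there is a class $\alpha\in H^3(L,\Z/2)$ outside $\omega^2\cup H^1(L,\Z/2)$. Choose a finite quotient $G$ of $\Gamma_L$ such that $\omega$ and $\alpha$ are inflated from classes on $G$, which we denote by the same letters. Let $b_0:BG\to F_2$ lie above $(0,\omega^2)$, and let $b_1$ be its translate by $\alpha$. By (\ref{stab}) they differ in $\pi_0F_2(L)$.

Let $I$ be the set of involutions $\sigma\in G$ with $\omega(\sigma)\neq0$. For $\sigma\in I$ we have $H^*(\langle\sigma\rangle,\Z/2)=\mathbb F_2[\omega]$. So by (\ref{stab}) the restrictions of $b_0$ and $b_1$ to $B\langle\sigma\rangle$ are homotopic. Join two fixed points $x,y$ by one orbit of arcs $G/\langle\sigma\rangle\times[0,1]$ for each $\sigma\in I$. The maps $b_0,b_1$ and these homotopies define a map from the Borel construction of this graph to $F_2$. Let $W$ be a finite complex with trivial action and with a $3$-connected map $W\to F_2$. Let $S_0$ be the disjoint union of the graph and $W$. Extend by Lemma \ref{cells} so that $S\to F_2$ is $3$-connected. As before, it remains to show that $x,y$ are homologous.

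Put $C=C_*(S,\Z/n)$. The map $C_*(W,\Z/n)\to C$ is an isomorphism on homology in degrees at most two. Its source is a complex of abelian groups with trivial action, so it is quasi-isomorphic to the sum of its homology groups. Hence $C\to\tau_{\leq2}C$ has a section in the derived category of $G$-modules, and
$$C\simeq\tau_{\leq2}C\oplus D,\qquad D=\tau_{\geq3}C.$$
The map $S\to K(\Z/2,2)^2$ is $3$-connected, and $b_0,b_1$ become homotopic in its target. So the component of $x-y$ in $H^0(L,\tau_{\leq2}C)$ is zero. The absolute Galois group of any real closure $L_\xi$ maps onto $\langle\sigma\rangle$ for some $\sigma\in I$, and therefore fixes an arc from $x$ to $y$. So the other component dies in each $H^0(L_\xi,D)$, and by \ref{Kr} it dies in $H^0(L^r,D)$. It therefore comes from $H^0_c(L,D)$. This group has a finite filtration by subquotients of the groups $H^i_c(L,H_i(D))$ with $i\geq3$, and these vanish by Lemma \ref{rho}.
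\end{proof}
\begin{proof}[Proof of Theorem \ref{B}] Theorem \ref{criterion} and Lemma \ref{restate} show that $(iii)$ implies $(i)$, and clearly $(i)$ implies $(ii)$. Finally $(ii)$ implies $(iii)$ by Propositions \ref{large} and \ref{nonsap}.
\end{proof}

\end{document}
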